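\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers,square]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathrm{E}}

\title{A Short Proof of the Asymptotics of Variance Estimators\\ in Linear Mixed-Effects Models with Large Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximum likelihood (ML) estimation in a correct, possibly overfitted, linear mixed-effects model with large clusters. The main theorem of Chang, Huang and Ing states that the ML estimator of a positive random-effects variance tracks the mean square of the realized effects, and that the estimator of a zero variance vanishes at a rate set by the largest cluster. We give a short, self-contained proof under the same conditions. The number of clusters may be fixed or grow at any rate, the data may be arbitrarily unbalanced, and the numbers of fixed and random effects may diverge. The proof uses two likelihood comparisons and two elementary lemmas. It also gives a sharper rate for the zero variances.
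\end{abstract}

\section{Introduction}

Linear mixed-effects models are a standard tool for clustered and longitudinal data~\cite{Laird1982}, and their variance parameters are commonly estimated by maximum likelihood (ML)~\cite{Harville1977}. The large-sample theory of Hartley and Rao~\cite{Hartley1967}, Miller~\cite{Miller1977}, and Jiang~\cite{Jiang1996} concerns settings in which the information about every variance grows. For clustered data, this requires the number of clusters, $m$, to diverge. Lyu and Welsh~\cite{Lyu2022} and Jiang et al.~\cite{Jiang2022} obtained explicit limits when $m$ and the cluster sizes both diverge. Ekvall and Bottai~\cite{Ekvall2025} studied score statistics for variances at or near zero.

Chang et al.~\cite{Chang2022} removed the requirement that $m\to\infty$. Their Theorem~1 describes the ML estimators of all the variances in a correct model, including redundant ones, and it yields confidence intervals that are valid for fixed $m$. The only earlier proof known to us is theirs. It rests on five auxiliary lemmas, four of which are lists of convergence rates for bilinear forms, obtained from inductions over rank-one updates. The likelihood equations are then expanded term by term, and the rate for a redundant variance is improved recursively, one cluster at a time.

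In this article, we prove that theorem by comparing values of the likelihood. One Neumann series replaces the inductions and the lists of rates. A first comparison settles the error variance and keeps the estimators of the positive variances away from zero. A second comparison reduces each random-effects variance to a problem with one parameter, which is handled for all $m$ and all cluster sizes by a single inequality. No result of~\cite{Chang2022} is used.

Several ingredients are borrowed. The penalized least squares form of the residual sum of squares goes back to Henderson et al.~\cite{Henderson1959}, and the fixed-point form of the likelihood equation is classical~\cite{Harville1977,Laird1982}. Varying a single variance through rank-one identities is the approach of Faul and Tipping~\cite{Faul2002}, and these identities also underlie~\cite{Chang2022}. Our first comparison is a basic inequality in the sense of M-estimation~\cite{vandeGeer2000}. Our Lemma~\ref{lem:matrix} is a compact form of the estimates in Lemmas~2 and~3 of~\cite{Chang2022}.

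The article proceeds as follows. Section~\ref{sec:model} sets out the model and the conditions, and Section~\ref{sec:main} states the theorem and explains the argument. Section~\ref{sec:discussion} comments on its scope. Complete proofs follow in the supplementary material.

\section{Linear Mixed-Effects Models}\label{sec:model}

The data consist of $m$ clusters of sizes $n_1,\dots,n_m$, with total size $N$, generated by
\begin{equation}
y_i=X_i\beta+Z_ib_i+\epsilon_i;\quad i=1,\dots,m.
\end{equation}
The nonrandom matrices $X_i$ and $Z_i$ have columns $x_{i,1},\dots,x_{i,p}$ and $z_{i,1},\dots,z_{i,q}$. The effects $b_{i,k}\sim N(0,\sigma_k^2)$ and the errors $\epsilon_i\sim N(0,v^2I)$ are all independent. Stack the clusters to form $y$, $X$, $b$, and $\epsilon$, and let $Z=\mathrm{diag}(Z_1,\dots,Z_m)$. With $\theta_k=\sigma_k^2/v^2$, the covariance matrix of $y$ is $v^2H(\theta)$, where $H(\theta)$ is block diagonal with blocks
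\[
H_i(\theta)=I+\sum_k\theta_kz_{i,k}z_{i,k}'.
\]
A subscript $0$ marks a true value. The set $\gamma_0=\{k:\sigma_{k,0}^2>0\}$, the variances it indexes, and $v_0^2>0$ do not change with $N$.

A candidate model $(\alpha,\gamma)$ retains the columns of $X_i$ indexed by $\alpha$ and those of $Z_i$ indexed by $\gamma$. It is \emph{correct} if the retained columns of $X$ span a space containing $\E y$ and $\gamma\supset\gamma_0$. Its ML estimator $(\hat\beta,\hat\theta,\hat v^2)$ is any global minimizer, over $\beta$, $\theta_k\ge0$, and $v^2>0$, of
\begin{equation}\label{eq:lik}
N\log v^2+\log\det H(\theta)+\frac{(y-X\beta)'H^{-1}(\theta)(y-X\beta)}{v^2},
\end{equation}
formed from the retained columns. We put $\hat\sigma_k^2=\hat\theta_k\hat v^2$.

Let $n_{\min}$ and $n_{\max}$ be the smallest and largest cluster sizes. The conditions of~\cite{Chang2022} are the following, for constants $\tau\in[0,1/2)$ and $\xi,\ell\in(2\tau,1]$.
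\begin{enumerate}
\item[(A0)] Each of $p$ and $q$ equals a positive constant plus $o(n_{\min}^\tau)$.
\item[(A1)] $\|x_{i,j}\|^2=\{c^x_{i,j}+o(1)\}n_i^\xi$, and $x_{i,j}'x_{i,j^*}=o(n_i^{\xi-\tau})$ for $j\ne j^*$.
\item[(A2)] $\|z_{i,k}\|^2=\{c^z_{i,k}+o(1)\}n_i^\ell$, and $z_{i,k}'z_{i,k^*}=o(n_i^{\ell-\tau})$ for $k\ne k^*$.
\item[(A3)] $x_{i,j}'z_{i,k}=o(n_i^{(\xi+\ell)/2-\tau})$.
\end{enumerate}
The constants $c^x_{i,j}$ and $c^z_{i,k}$ are bounded away from $0$ and $\infty$. We read these conditions as they are used in the proofs of~\cite{Chang2022}: $n_{\min}\to\infty$, and the $o(\cdot)$ terms are uniform in the indices. There is no restriction on $m$ or on $n_{\max}/n_{\min}$.

Write $d=p+q$ and $a_{i,k}=\|z_{i,k}\|^2$. Let $\rho$ be the largest absolute cosine between two distinct columns of $(X_i,Z_i)$, over all $i$. The conditions give $d=O(n_{\min}^\tau)$ and $\rho=o(n_{\min}^{-\tau})$. Hence
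\begin{equation}\label{eq:cond}
d\rho\to0,\qquad d=o(n_{\min}^\ell),\qquad a_{i,k}\asymp n_i^\ell\ \text{ uniformly in $i$ and $k$}.
\end{equation}
Only \eqref{eq:cond} and $0<\ell\le1$ are used below.

\section{Asymptotic Properties}\label{sec:main}

\begin{thm}\label{thm:main}
Let (A0)--(A3) hold, and let $(\alpha,\gamma)$ be correct. Then
\begin{align}
\hat v^2&=v_0^2+O_p\Big(\frac{p+mq}{N}\Big)+O_p(N^{-1/2}),\label{eq:v}\\
\hat\sigma_k^2&=\frac1m\sum_{i=1}^mb_{i,k}^2+O_p\bigg(\frac1m\sum_{i=1}^mn_i^{-\ell/2}\bigg);\quad k\in\gamma_0,\label{eq:active}\\
\hat\sigma_k^2&=O_p\bigg(\Big(\sum_{i=1}^mn_i^{2\ell}\Big)^{-1/2}\bigg)=O_p(n_{\max}^{-\ell});\quad k\in\gamma\setminus\gamma_0.\label{eq:null}
\end{align}
If also $p+mq=o(N^{1/2})$, then $N^{1/2}(\hat v^2-v_0^2)\xrightarrow{d}N(0,2v_0^4)$.
\end{thm}

This is Theorem~1 of Chang et al.~\cite{Chang2022}, together with the first bound in \eqref{eq:null}, which improves their rate by a factor of $m^{1/2}$ for balanced data. When $m$ is fixed, \eqref{eq:active} gives $m\hat\sigma_k^2/\sigma_{k,0}^2\xrightarrow{d}\chi^2_m$, from which their confidence interval follows.

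To see the idea of the proof, suppose that the columns of each $Z_i$ are orthogonal and that $\beta$ and $v^2$ are known. Up to a constant, \eqref{eq:lik} is then a sum over $k$ of functions of the form
\begin{equation}\label{eq:ideal}
\sum_{i=1}^m\{-\log(1-w_i)-w_iu_i^2\},\qquad w_i=\frac{tA_i}{1+tA_i}.
\end{equation}
Here $t=\theta_k-\theta_{k,0}$, the $A_i$ are positive constants, and the $u_i$ are independent standard normal variables. Lemma~\ref{lem:scalar} shows that \eqref{eq:ideal} is at least a fixed fraction of its mean, less a random constant, simultaneously in $t$. This locates its minimizer.

In the general model, resetting $\hat\theta_k$ to $\theta_{k,0}$ cannot decrease \eqref{eq:lik}. The resulting inequality involves \eqref{eq:ideal} and a perturbation caused by the errors in the other parameters. That perturbation is at most a vanishing multiple of the quantities being bounded, so it can be absorbed.

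\section{Discussion}\label{sec:discussion}

The rate \eqref{eq:null} depends on the estimator being a global minimizer. Consider \eqref{eq:ideal} with $\theta_{k,0}=0$, $m=2$, and $A_1\le A_2$. At $t=1/A_1$, its derivative with respect to $\log t$ is at most $3/2-u_1^2/4$, and the function tends to infinity with $t$. So whenever $u_1^2>6$, it has a local minimum beyond $1/A_1$, however large $A_2$ is. The likelihood equation alone therefore cannot give a rate governed by the largest cluster. This is why we compare values of the likelihood.

Chang et al.~\cite{Chang2022} also give separate theorems for misspecified models, which we do not treat. Our proof, like theirs, uses independent random effects and nearly orthogonal covariates. It would be useful to know whether \eqref{eq:null} holds for diverging $q$ when the normalized Gram matrices are only assumed to be well conditioned.

\section*{Supplementary Material}

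Appendix~\ref{app:lemmas} states two lemmas, Appendix~\ref{app:proof} derives Theorem~\ref{thm:main} from them, and Appendix~\ref{app:lemmaproofs} proves the lemmas.

\appendix

\section{Auxiliary Lemmas}\label{app:lemmas}

The first lemma says that nearly orthogonal columns remain nearly orthogonal under every weighting $H_i^{-1}(\theta)$.

\begin{lem}\label{lem:matrix}
Let $d\rho\le1/4$. Fix $i$ and $\theta\in[0,\infty)^q$, and write $H=H_i(\theta)$. Let $c_1,\dots,c_d$ be the columns of $(X_i,Z_i)$ scaled to unit length. Put $\lambda_j=1$ if $c_j$ comes from $X_i$, and $\lambda_j=1/(1+\theta_ka_{i,k})$ if $c_j$ comes from $z_{i,k}$. Then:
\begin{enumerate}
\item[(i)] $|c_j'H^{-1}c_l-\lambda_j1_{\{j=l\}}|\le2\rho\lambda_j\lambda_l$ for all $j$ and $l$.
\item[(ii)] If $h=\sum_j\mu_jc_j$, then $\frac12\sum_j\lambda_j\mu_j^2\le h'H^{-1}h\le\frac32\sum_j\lambda_j\mu_j^2$.
\item[(iii)] $\theta_k+1/a_{i,k}\le(z_{i,k}'H^{-1}z_{i,k})^{-1}\le\theta_k+2/a_{i,k}$ for all $k$.
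\end{enumerate}
\end{lem}

The second lemma treats the one-parameter criterion \eqref{eq:ideal}.

\begin{lem}\label{lem:scalar}
Let $M>1$ and $A_1,\dots,A_m>0$ be constants, and let $u_1,\dots,u_m$ be independent $N(0,1)$ variables. For $t\in T=\{t:1+tA_i\ge1/M\text{ for all }i\}$, put
\[
w_i=\frac{tA_i}{1+tA_i},\qquad K=\sum_i\{-\log(1-w_i)-w_i\},\qquad S=\sum_iw_i^2(1+u_i^2)^2.
\]
There is a random variable $R\ge0$, with $\E R$ bounded by a constant depending only on $M$, such that
\[
\sum_i\{-\log(1-w_i)-w_iu_i^2\}\ge\frac K4+\frac S{48M}-R\quad\text{for all }t\in T.
\]
\end{lem}

\section{Theoretical Proofs}\label{app:proof}

\subsection{Notation and likelihood identities}

Deleting the columns outside $(\alpha,\gamma)$ increases none of $p$, $q$, and $\rho$, so we may take the fitted model to be the full one. After dividing $y$ by $v_0$, we may assume $v_0=1$. Throughout, $N$ is large, so that $d\rho\le1/16$, $a_{i,k}\ge1$, and $N>md$.

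Let $P$ be the orthogonal projection onto the column space of $(X,Z)$. The quadratic form in \eqref{eq:lik} is at least $\|y-Py\|^2$, which is positive almost surely, and $\log\det H(\theta)\to\infty$ as $\|\theta\|\to\infty$. Hence a minimizer exists.

Write $\hat H=H(\hat\theta)$, $H_0=H(\theta_0)$, and $\langle h,h^*\rangle_0=h'H_0^{-1}h^*$, with norm $\|\cdot\|_0$. We use the same notation within a cluster. The vector $r=y-X\beta_0=Zb+\epsilon$ is standard Gaussian for this inner product. Define
\[
e=\hat H^{-1}(y-X\hat\beta),\qquad s_{i,k}=z_{i,k}'e_i,\qquad\hat b_{i,k}=\hat\theta_ks_{i,k},\qquad\hat A_{i,k}=z_{i,k}'\hat H_i^{-1}z_{i,k}.
\]
Then $e=y-X\hat\beta-Z\hat b$. Optimality in $\beta$ and $v^2$ gives
\begin{equation}\label{eq:normal}
X'e=0,\qquad N\hat v^2=r'e=e'\hat He=\|e\|^2+\sum_{i,k}\hat\theta_ks_{i,k}^2.
\end{equation}
Replacing $\hat\theta_k$ by $\hat\theta_k+x$ changes each $\hat H_i$ by a rank-one matrix and cannot decrease \eqref{eq:lik}. By the determinant and inverse formulas for rank-one updates,
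\begin{equation}\label{eq:rankone}
\sum_i\bigg\{\log(1+x\hat A_{i,k})-\frac{xs_{i,k}^2}{\hat v^2(1+x\hat A_{i,k})}\bigg\}\ge0\quad\text{for all }x\ge-\hat\theta_k.
\end{equation}
If $\hat\theta_k>0$, the derivative at $x=0$ vanishes, so $\sum_i\hat b_{i,k}^2=\hat v^2\sum_i\hat\theta_k^2\hat A_{i,k}$. Lemma~\ref{lem:matrix}(iii) gives $\hat\theta_k-2/a_{i,k}\le\hat\theta_k^2\hat A_{i,k}\le\hat\theta_k$. Therefore
\begin{equation}\label{eq:fixed}
0\le m\hat\sigma_k^2-\sum_i\hat b_{i,k}^2\le2\hat v^2\sum_ia_{i,k}^{-1},
\end{equation}
and this also holds when $\hat\theta_k=0$.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1: the error variance.}
Compare the minimizer with $(\beta_0,\hat\theta+\theta_0,\hat v^2)$. Using $H(\hat\theta+\theta_0)\succeq H_0$ for the quadratic form and Hadamard's inequality for the ratio of determinants, we get
\begin{equation}\label{eq:basic}
N\hat v^2\le\|r\|_0^2+\hat v^2\sum_i\sum_{k\in\gamma_0}\log(1+\theta_{k,0}\hat A_{i,k}).
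\end{equation}
Since $\hat A_{i,k}\le a_{i,k}$, the double sum is $O(\sum_i\log n_i)=o(N)$. As $\|r\|_0^2\sim\chi^2_N$, we have $\hat v^2\le2$ with probability tending to one.

Put $J_{i,k}=a_{i,k}(\hat b_{i,k}-b_{i,k})^2+\hat\theta_ks_{i,k}^2$ and $J=\sum_{i,k}J_{i,k}$. The Cauchy--Schwarz inequality, applied to $b_{i,k}=(b_{i,k}-\hat b_{i,k})+\hat\theta_ks_{i,k}$, gives $b_{i,k}^2\le(a_{i,k}^{-1}+\hat\theta_k)J_{i,k}\le J_{i,k}/\hat A_{i,k}$. Because $1+xx^*\le(1+x^*)\exp(x)$ for $x,x^*\ge0$,
\[
\log(1+\theta_{k,0}\hat A_{i,k})\le J_{i,k}/16+\log(1+16\theta_{k,0}/b_{i,k}^2);\quad k\in\gamma_0.
\]
The last term has a fixed finite mean. Also, $r=B\zeta$ with $BB'=H_0$, where $\zeta$ lists $\epsilon$ and the variables $b_{i,k}/\theta_{k,0}^{1/2}$ for $k\in\gamma_0$. So $\|r\|_0^2\le\|\zeta\|^2=\|\epsilon\|^2+O_p(m)$, and \eqref{eq:basic} becomes
\[
N\hat v^2\le\|\epsilon\|^2+J/8+O_p(m).
\]
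For a lower bound, write $e=\epsilon-h$ with $h=X(\hat\beta-\beta_0)+Z(\hat b-b)$. Since $h=Ph$, we have $\|e\|^2\ge\|\epsilon\|^2-2\|P\epsilon\|^2+\|h\|^2/2$. Lemma~\ref{lem:matrix}(ii) at $\theta=0$ gives $\|h\|^2\ge\frac12\sum_{i,k}a_{i,k}(\hat b_{i,k}-b_{i,k})^2$. By \eqref{eq:normal},
\[
N\hat v^2\ge\|\epsilon\|^2-2\|P\epsilon\|^2+J/4.
\]
As $\E\|P\epsilon\|^2\le p+mq$, the two bounds show that
\[
J=O_p(p+mq),\qquad N\hat v^2=\|\epsilon\|^2+O_p(p+mq).
\]
Since $\|\epsilon\|^2\sim\chi^2_N$, this proves \eqref{eq:v} and the asymptotic normality of $\hat v^2$.

The bound on $J$ also gives $\sum_i(\hat b_{i,k}-b_{i,k})^2=O_p(md/n_{\min}^\ell)=o_p(m)$. By \eqref{eq:fixed}, $\hat\sigma_k^2=m^{-1}\sum_ib_{i,k}^2+o_p(1)$. Now $\chi^2_m/m$ is bounded away from zero in probability, uniformly in $m$, and $\gamma_0$ is fixed. So, for a large enough constant $M$, the event
\[
F=\{1/2\le\hat v^2\le2,\ \ \hat\theta_k\ge\theta_{k,0}/M\text{ for all }k\}
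\]
has probability as close to one as we please for all large $N$. It suffices to work on $F$ from now on. The letter $C$ denotes constants that may depend on $M$ and the true variances, but not on $i$, $k$, $m$, $d$, or $N$.

\paragraph{Step 2: the errors in the other parameters.}
Let $A_{i,k}=\|z_{i,k}\|_0^2$. By Lemma~\ref{lem:matrix}(iii), $1/A_{i,k}=\theta_{k,0}+g_{i,k}$ with $1\le a_{i,k}g_{i,k}\le2$. Define
\[
u_{i,k}=\frac{\langle z_{i,k},r_i\rangle_0}{A_{i,k}^{1/2}},\qquad t_k=\hat\theta_k-\theta_{k,0},\qquad w_{i,k}=\frac{t_kA_{i,k}}{1+t_kA_{i,k}}=\frac{t_k}{\hat\theta_k+g_{i,k}}.
\]
For each $k$, the $u_{i,k}$ are independent $N(0,1)$ variables. On $F$, we have $0<1-w_{i,k}\le M$, so $t_k$ lies in the set $T$ of Lemma~\ref{lem:scalar} and $|w_{i,k}|\le M$. Let $K_k$, $S_k$, and $R_k$ be the quantities in that lemma for the $k$th effect at $t=t_k$, and put $\bar S=\sum_kS_k$.

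The errors in $\hat\beta$ and $\hat\theta$ are collected in the vector $\Delta=r-H_0e$, whose blocks are
\[
\Delta_i=X_i(\hat\beta-\beta_0)+\sum_lt_ls_{i,l}z_{i,l}.
\]
Solving $s_{i,k}=\langle z_{i,k},r_i-\Delta_i\rangle_0$ for $s_{i,k}$ gives
\begin{equation}\label{eq:s}
s_{i,k}=A_{i,k}^{1/2}(1-w_{i,k})(u_{i,k}-f_{i,k}),\qquad f_{i,k}=\frac{\langle z_{i,k},\Delta_i-t_ks_{i,k}z_{i,k}\rangle_0}{A_{i,k}^{1/2}}.
\end{equation}
Apply Lemma~\ref{lem:matrix} at $\theta_0$, and write $\Delta_i=\sum_j\mu_jc_j$. By (i), the numerator of $f_{i,k}$ is at most $2\rho a_{i,k}^{1/2}(1+\theta_{k,0}a_{i,k})^{-1}\sum_j\lambda_j|\mu_j|$ in absolute value. By (ii), $\sum_j\lambda_j|\mu_j|\le(2d)^{1/2}\|\Delta_i\|_0$. By (iii), $a_{i,k}/(1+\theta_{k,0}a_{i,k})\le2A_{i,k}$. Hence
\begin{equation}\label{eq:f}
|f_{i,k}|\le6(A_{i,k}/a_{i,k})^{1/2}\rho d^{1/2}\|\Delta_i\|_0\le6\rho d^{1/2}\|\Delta_i\|_0.
\end{equation}

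Let $\Pi$ project onto the column space of $X$, orthogonally for $\langle\cdot,\cdot\rangle_0$. The equation $X'e=0$ says that $\Pi\Delta=\Pi r$, and $I-\Pi$ annihilates the term $X(\hat\beta-\beta_0)$ in $\Delta$. Using Lemma~\ref{lem:matrix}(ii)--(iii), then \eqref{eq:s} and \eqref{eq:f}, we obtain
\begin{align*}
\|\Delta\|_0^2&\le\|\Pi r\|_0^2+3\sum_{i,k}A_{i,k}t_k^2s_{i,k}^2
=\|\Pi r\|_0^2+3\sum_{i,k}w_{i,k}^2(u_{i,k}-f_{i,k})^2\\
&\le\|\Pi r\|_0^2+6\bar S+C(d\rho)^2\|\Delta\|_0^2.
\end{align*}
Since $\|\Pi r\|_0^2\sim\chi^2_p$ and $d\rho\to0$, it follows that $\|\Delta\|_0^2\le O_p(1)(d+\bar S)$.

Next, $N\hat v^2=\|r\|_0^2-\langle r,\Delta\rangle_0$ by \eqref{eq:normal}, and $\Delta$ lies in the column space of $(X,Z)$, which has dimension at most $md$. Thus $N|\hat v^2-1|\le O_p(N^{1/2})+O_p((md)^{1/2})\|\Delta\|_0$. Define
\[
\delta_i=\rho\sum_l|w_{i,l}|+\rho d^{1/2}\|\Delta_i\|_0+|\hat v^2-1|,\qquad\mathcal E=\sum_i\delta_i^2.
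\]
As $m/N\le1/n_{\min}$, the bounds just obtained and \eqref{eq:cond} give
\begin{equation}\label{eq:E}
\mathcal E\le3\rho^2d(\bar S+\|\Delta\|_0^2)+O_p(n_{\min}^{-1})+O_p(dn_{\min}^{-2})\|\Delta\|_0^2\le o_p(1)(1+\bar S/d).
\end{equation}

\paragraph{Step 3: one variance at a time.}
Fix $k$. Within cluster $i$, we drop the index $i$ from $z$, $a$, $A$, $\hat A$, $s$, $u$, $w$, and $f$. The identity $H_{0,i}^{-1}-\hat H_i^{-1}=\sum_lt_lH_{0,i}^{-1}z_lz_l'\hat H_i^{-1}$ gives
\[
(1+t_kA_k)(1-t_k\hat A_k)=1+\pi_i,\qquad\pi_i=\sum_{l\ne k}t_kt_l\,(z_k'H_{0,i}^{-1}z_l)(z_l'\hat H_i^{-1}z_k).
\]
By Lemma~\ref{lem:matrix}(i) at $\theta_0$ and at $\hat\theta$, and because $|t_l|a_l/(1+\hat\theta_la_l)\le2|w_l|$,
\[
|\pi_i|\le16\rho^2|w_k|\sum_l|w_l|\le\min\{|w_k|\delta_i,\,1/2\}
\]
for large $N$. Take $x=-t_k$ in \eqref{eq:rankone}. Substitute $1-t_k\hat A_k=(1-w_k)(1+\pi_i)$ and, from \eqref{eq:s}, $t_ks_k^2=w_k(1-w_k)(u_k-f_k)^2$. This gives
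\begin{align*}
\sum_i\{-\log(1-w_k)-w_ku_k^2\}
&\le\sum_i\bigg[\log(1+\pi_i)+w_k\bigg\{\frac{(u_k-f_k)^2}{\hat v^2(1+\pi_i)}-u_k^2\bigg\}\bigg]\\
&\le C\sum_i\{|w_k|(1+u_k^2)\delta_i+\delta_i^2\}
\le C(S_k\mathcal E)^{1/2}+C\mathcal E.
\end{align*}
The second inequality uses $\hat v^2(1+\pi_i)\ge1/4$, the bound $|w_k|\le M$, and the fact that $|f_k|$, $|\pi_i|$, and $|\hat v^2-1|$ are all at most $C\delta_i$. Bound the left side below by Lemma~\ref{lem:scalar}, and use $C(S_k\mathcal E)^{1/2}\le S_k/(96M)+24MC^2\mathcal E$. We obtain
\begin{equation}\label{eq:key}
K_k+S_k\le C(R_k+\mathcal E)\quad\text{for every }k.
\end{equation}
Since $K_k\ge0$ and $\E R_k\le C$, summing over $k$ and using \eqref{eq:E} gives $\bar S\le O_p(d)+o_p(1)\bar S$. Hence $\bar S=O_p(d)$. Then \eqref{eq:E} and \eqref{eq:key} yield
\begin{equation}\label{eq:done}
\mathcal E=o_p(1),\qquad K_k+S_k=O_p(1)\quad\text{for each }k.
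\end{equation}

\paragraph{Step 4: the two rates.}
Let $k\notin\gamma_0$. Then $t_k=\hat\theta_k$ and $A_{i,k}\ge a_{i,k}/2$. Every summand of $K_k$ is nonnegative, so $\log(1+\hat\theta_kA_{i,k})\le K_k+1$ for all $i$. Therefore
\[
\hat\theta_k^2\sum_iA_{i,k}^2=\sum_iw_{i,k}^2(1+\hat\theta_kA_{i,k})^2\le S_k\exp(2K_k+2)=O_p(1),
\]
which proves \eqref{eq:null}.

Let $k\in\gamma_0$, and put $\tilde b_{i,k}=u_{i,k}/A_{i,k}^{1/2}$. This variable has mean zero, variance $\theta_{k,0}+g_{i,k}$, and covariance $\theta_{k,0}$ with $b_{i,k}$. So $\E(\tilde b_{i,k}-b_{i,k})^2=g_{i,k}\le2/a_{i,k}$, and
\[
Y_i=1+|b_{i,k}|+a_{i,k}^{1/2}|\tilde b_{i,k}-b_{i,k}|
\]
satisfies $\E Y_i^2\le C$. By \eqref{eq:s} and \eqref{eq:f},
\[
\hat b_{i,k}=\Big(1-\frac{g_{i,k}}{\hat\theta_k+g_{i,k}}\Big)\big(\tilde b_{i,k}-A_{i,k}^{-1/2}f_{i,k}\big),\qquad A_{i,k}^{-1/2}|f_{i,k}|\le6(\mathcal E/a_{i,k})^{1/2}.
\]
On $F\cap\{\mathcal E\le1\}$, we thus have $|\hat b_{i,k}-b_{i,k}|\le Ca_{i,k}^{-1/2}Y_i$, and so $|\hat b_{i,k}^2-b_{i,k}^2|\le Ca_{i,k}^{-1/2}Y_i^2$, for all $i$. By \eqref{eq:done} and Markov's inequality, $\sum_i|\hat b_{i,k}^2-b_{i,k}^2|=O_p(\sum_in_i^{-\ell/2})$. Together with \eqref{eq:fixed}, this proves \eqref{eq:active}. \qed

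\section{Proofs of Auxiliary Lemmas}\label{app:lemmaproofs}

\subsection{Proof of Lemma~\ref{lem:matrix}}

Let $U=(c_1,\dots,c_d)$, $U'U=I+\Gamma$, $\Lambda=\mathrm{diag}(\lambda_j)$, and $W=I-\Lambda$. The entries of $\Gamma$ are at most $\rho$ in absolute value, and those of $W$ lie in $[0,1]$. From $H=I+U(\Lambda^{-1}-I)U'$, we get $HU=U\Lambda^{-1}(I+W\Gamma)$. Hence
\[
U'H^{-1}U=(I+\Gamma)(I+W\Gamma)^{-1}\Lambda=\Lambda+\Lambda\Big\{\sum_{n\ge0}\Gamma(-W\Gamma)^n\Big\}\Lambda.
\]
The entries of the $n$th term in braces are at most $\rho(d\rho)^n$ in absolute value, which proves (i). Part (ii) follows because $2\rho(\sum_j\lambda_j|\mu_j|)^2\le2d\rho\sum_j\lambda_j\mu_j^2$.

For (iii), write $z=z_{i,k}$, $a=a_{i,k}$, and $\lambda=1/(1+\theta_ka)$. The ordering $H\succeq I+\theta_kzz'$ gives $z'H^{-1}z\le a\lambda=1/(\theta_k+1/a)$. Part (i) gives $z'H^{-1}z\ge a\lambda(1-2\rho\lambda)$, so $(z'H^{-1}z)^{-1}\le(1+4\rho\lambda)/(a\lambda)\le\theta_k+2/a$. \qed

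\subsection{Proof of Lemma~\ref{lem:scalar}}

On $T$, we have $0<1-w_i\le M$ and $|w_i|\le M$. Put $c=1/(48M)$ and
\[
V=\sum_iw_i^2,\qquad G=\sum_i\big[w_i(u_i^2-1)+cw_i^2\{(1+u_i^2)^2-6\}\big].
\]
The sum to be bounded equals $K-G+cS-6cV$, and $K$, $V$, and $G$ all vanish at $t=0$. On each of the two intervals forming $T\setminus\{0\}$, let a dot denote differentiation with respect to $\log|t|$. Then
\[
\dot w_i=w_i(1-w_i),\qquad\dot K=V,\qquad0<\dot V=2\sum_iw_i^2(1-w_i)\le2MV.
\]
Integrating from $t=0$ gives $V\le2MK$, so $6cV\le K/4$. It also gives $G\le K/2+R$, where
\[
R=\int_T\big(|\dot G|-V/2\big)_+\frac{dt}{|t|}.
\]
These two bounds prove the asserted inequality, and it remains to bound $\E R$.

Since $\E(1+u_i^2)^2=6$, we have $\dot G=\sum_iw_i(1-w_i)\eta_i$, where the variables
\[
\eta_i=u_i^2-1+2cw_i\{(1+u_i^2)^2-6\}
\]
are independent and centered, with uniformly bounded fourth moments. Thus $\E\dot G^4\le C\{\sum_iw_i^2(1-w_i)^2\}^2\le C\dot V^2$, with $C$ depending only on $M$. It follows that
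\[
\E\big(|\dot G|-V/2\big)_+\le\min\{\E|\dot G|,\ 8\E\dot G^4/V^3\}\le C\min\{\dot V^{1/2},\ \dot V^2/V^3\}.
\]
Where $V\le1/4$, every $|w_i|\le1/2$, so $\dot V\ge V$ and $\dot V^{1/2}\le\dot VV^{-1/2}$. Elsewhere, we use $\dot V^2/V^3\le2M\dot VV^{-2}$. By Fubini's theorem and a change of variable to $V$ on each of the two intervals,
\[
\E R\le C\int_0^{1/4}V^{-1/2}\,dV+C\int_{1/4}^\infty V^{-2}\,dV.
\]
The right side is finite and depends only on $M$. \qed

\end{document}
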